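\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\centerline{\bf An Exact One Loop Solution for Multiple Cosmic Strings}
\vspace{.5truein}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
The vacuum energy of a scalar field around several parallel cosmic strings has so
far been calculated by expanding in the string masses. We obtain it exactly, for
any number of strings in any positions and with masses of either sign, provided
the positive deficit angles add up to less than $2\pi$. The interaction energy is
given by an explicit Fredholm determinant, built on the finitely many straight
segments that join the strings. The same operator gives the Green function and
the energy density. For two strings with deficits below $\pi$ we prove that masses
of the same sign attract and that a dipole repels, and we bound the energy from
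both sides.

\bigskip
\noindent PACS numbers: 98.80.Cq, 04.62.+v
\newpage

\noindent
The vacuum polarization around one straight cosmic string has long been known in
closed form $^{/1}$. For several parallel strings $^{/2}$ the variables do not
separate, and calculations have relied on small masses. Horta\c csu and \"Ozdemir
$^{/3}$, extending an observation of Aliev, found that the energy density in such
locally flat metrics is finite at first order, and calculated it for a string
accompanied by a dipole. The interaction energy of two strings is known at order
$\mu_1\mu_2$ in their masses $^{/4}$. Bordag and Mu\~noz-Casta\~neda $^{/5}$ treated
one string exactly and the other to first order. They inferred from heat kernel
coefficients that the force is finite for all masses. They also found that the
usual scattering formula for Casimir energies $^{/6}$ does not apply, because the
strings enter the wave operator through a product. For a massive field in two
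dimensions, Castro-Alvaredo, Doyon and Fioravanti $^{/7}$ obtained a series for two
cone points from form factor equations and tested its short distance behaviour.

Here we solve the problem for any number of strings, with no expansion in the
masses. We start from a series over broken geodesics. Such series, built on
Sommerfeld's solution for one edge $^{/8}$, are due to \v S\v tov\'\i\v cek for flux
lines and to Hannay and Thain for polygonal mirrors $^{/9}$. Closed broken geodesics
also appear in asymptotic trace formulas $^{/10}$, and our determinant has the form
familiar from quantum graphs $^{/11}$. We prove that the series converges, also when
strings are aligned, we resum it, and we evaluate its trace exactly. The resulting
formula for the energy is the main result, and to our knowledge it is new.

Take the metric
$$ds^2=dx_0^2-dx_3^2-\prod_{j=1}^N|z-z_j|^{-2\beta_j}\,dz\,d\bar z ,
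\qquad z=x_1+ix_2, \eqno{(1)}$$
where $\beta_j=4\mu_j\neq0$ in units $G=\hbar=c=1$. The transverse surface $M$ is flat
except at the points $z_j$, where it has cone angles $\theta_j=2\pi(1-\beta_j)$. We
write $M'$ for $M$ without these points. Our only assumption is
$$\kappa=2\pi\Bigl(1-\sum_{\beta_j>0}\beta_j\Bigr)>0 . \eqno{(2)}$$
For positive masses it says that space opens out as a cone at infinity. The field
is real, massless and minimally coupled, and its modes are bounded at the strings.
The letter $C$ denotes constants that depend only on the configuration.

We first define the quantities to be calculated. Let $p_t$ be the heat kernel of
$M$, let $G_m$ be the kernel of $(m^2-\nabla^2)^{-1}$, and let $\rho(x)$ be the distance
from $x$ to the nearest string. Radial stretchings near the strings and near infinity
make $M$ bi-Lipschitz equivalent to the plane. Every such metric obeys the Gaussian
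bound $p_t(x,y)\le Ct^{-1}e^{-{\rm dist}(x,y)^2/Ct}$ $^{/12}$. If two such surfaces
contain isometric balls of radius $r$, the maximum principle then gives
$$|p_t(x,y)-\tilde p_t(x,y)|\le Ct^{-1}e^{-r^2/Ct} \eqno{(3)}$$
for $x,y$ within $r/2$ of the centre. Each $x\in M'$ is the centre of a flat disc of
radius $\rho(x)/C$. Put
$$Z(t)=\int_M\Bigl(p_t(x,x)-\frac1{4\pi t}\Bigr)dA-\sum_jZ_j , \eqno{(4)}$$
where $Z_j$ is the same integral for the $j$th cone alone, a constant by scaling.
Comparing $M$ with the cones near the strings and with the plane elsewhere, we get
$|Z(t)|\le Ce^{-1/Ct}$. The interaction energy per unit length is the one loop
energy with the flat space term and the self energies removed,
$$E=-\frac1{8\pi}\int_0^\infty\frac{dt}{t^2}\,Z(t). \eqno{(5)}$$
Let $h_m(x)$ be the value at $y=x$ of $G_m(x,y)-K_0(m|x-y|)/2\pi$. Point splitting,
with a Fourier transform along the strings, gives the energy density
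$$\langle T_{00}\rangle=\frac1{8\pi}\int_0^\infty m\,dm\,(\nabla^2-2m^2)\,h_m .
\eqno{(6)}$$
By eq.~(3) the subtracted Green function is at most $CK_0(m\rho/C)$ near the diagonal,
and each derivative costs a factor $C(m+1/\rho)$. So the stress tensor is
$O(\rho^{-4})$ for all masses obeying eq.~(2). Finiteness thus follows from standard
estimates, and the problem is to calculate $E$ and $G_m$.

\bigskip

A {\it leg} is an oriented geodesic segment whose interior avoids the strings. A
{\it link} is a leg with both ends on strings. A {\it chain} $c$ from $x$ to $y$, both
in $M'$, is a sequence of $n+1\ge1$ legs, of lengths $\ell_0,\dots,\ell_n$, joined at $n$
vertices that lie on strings. A {\it closed chain} is a cyclic sequence of links.
At a vertex on $z_j$ let $\psi$ be the counterclockwise angle from the reversed
incoming leg to the outgoing leg. Write $\psi\equiv\sigma\pi+\chi$ modulo $\theta_j$,
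with $\sigma=\pm1$ and $|\chi|$ as small as possible. We call $\chi$ the {\it bend}. The
vertex is {\it grazing} if $\chi=0$.

Sommerfeld's kernel is
$$D_j(\omega)=\frac1{2\theta_j}\left[\cot\frac{\pi(\omega-\pi)}{\theta_j}
-\cot\frac{\pi(\omega+\pi)}{\theta_j}\right]. \eqno{(7)}$$
Its poles are at $\omega\equiv\sigma\pi$, with residues $\sigma/2\pi$. Away from them it is
$O(e^{-\nu|{\rm Im}\,\omega|})$, where $\nu=\min_j\min(1,2\pi/\theta_j)$. We drop the index
$j$ when the vertex determines it. The amplitude of a chain is
$$A_c=\frac1{4\pi}\int\prod_{k=0}^nd\tau_k\,e^{-m\ell_k\cosh\tau_k}
\prod_{k=1}^nD\bigl(\psi_k+i(\tau_k-\tau_{k-1})\bigr), \eqno{(8)}$$
with each $\tau_k$ running over the real line. At a grazing vertex we take the limit
$\sigma\chi\to0^+$, that is, from the shadow side. If $2\pi/\theta_j$ is an integer, the
poles coincide and $D_j$ vanishes. We then count each vertex on $z_j$ twice, once for
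each $\sigma$, and replace $D_j(\sigma\pi+w)$ by $\sigma/(2\pi\sin w)$. The two copies
cancel unless the vertex is grazing.

To each link $\gamma$ assign a copy of $L^2(\mathbb R,d\tau)$ and the function
$u_\gamma=e^{-m\ell_\gamma\cosh\tau/2}$. On the direct sum of these spaces define $S$ by
$$S_{\gamma\gamma'}(\tau,\tau')=u_\gamma(\tau)\,
D\bigl(\psi+i(\tau'-\tau)\bigr)\,u_{\gamma'}(\tau') \eqno{(9)}$$
if $\gamma'$ starts where $\gamma$ ends, and $S_{\gamma\gamma'}=0$ otherwise. Summing
residues, one finds that the middle factor multiplies $e^{is\tau}$ by
$$\widehat D(s)=\frac{e^{-\psi_-s}-e^{-\psi_+s}}{1-e^{-\theta_js}},\qquad
\psi_\pm\equiv\psi\pm\pi,\quad\psi_-\in[0,\theta_j),\quad\psi_+\in(0,\theta_j].
\eqno{(10)}$$
We always have $|\widehat D|\le1$. At a vertex that is not grazing, $\widehat D$ decays
exponentially. The entry $S_{\gamma\gamma'}$ is then the product of the Hilbert--Schmidt
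operators $u_\gamma\widehat D^{1/2}$ and $\widehat D^{1/2}u_{\gamma'}$. Its trace norm is at
most $CK_0(m\ell_{\min})$, where $\ell_{\min}$ is the length of the shortest link. Let
$S_g$ consist of the grazing entries of $S$, and put
$$\Delta(m)=\det\bigl[(1-S_g)^{-1}(1-S)\bigr]. \eqno{(11)}$$
If no two links meet at a grazing angle, this is simply $\det(1-S)$. Finally let
$$\begin{aligned}
f_{x,\gamma}(\tau)&=u_\gamma(\tau)\sum\int d\tau'\,e^{-m\ell\cosh\tau'}
D\bigl(\psi+i(\tau-\tau')\bigr),\\
g_{y,\gamma}(\tau)&=u_\gamma(\tau)\sum\int d\tau'\,e^{-m\ell\cosh\tau'}
D\bigl(\psi+i(\tau'-\tau)\bigr).
\end{aligned} \eqno{(12)}$$
The first sum is over the legs from $x$ to the start of $\gamma$, and the second over the
legs from the end of $\gamma$ to $y$. Our result is the following.

\medskip
{\it Assume eq.~(2). Then there are finitely many links, $S_g$ is nilpotent, and $1-S$ is
invertible for every $m>0$. For $x\neq y$ in $M'$,
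$$G_m(x,y)=\sum_{c:\,n\le1}A_c+\frac1{4\pi}\sum_\gamma\int d\tau\,
f_{x,\gamma}\,\bigl[(1-S)^{-1}g_y\bigr]_\gamma , \eqno{(13)}$$
where all sums are finite. Moreover
$$\log\Delta(m)=-\int_0^\infty\frac{dt}t\,e^{-m^2t}Z(t),\qquad
E=\frac1{4\pi}\int_0^\infty m\,dm\,\log\Delta(m). \eqno{(14)}$$}

The proof has four steps. We count the legs, estimate the amplitudes, show that
they add up to $G_m$, and integrate over $M$.

\bigskip

The first step rests on the fact that a closed polygon in $M'$, simple or not, has
total absolute turning at least $\kappa$. Its image is a finite connected graph. Let
$\eta$ run over the angles of the unbounded face of this graph. A simple curve that
closely follows the boundary of the face has total turning $\sum(\eta-\pi)$. By the
Gauss--Bonnet theorem this equals $2\pi$ minus the enclosed deficit, and so it is at
least $\kappa$. At a given point at most one $\eta$ exceeds $\pi$, and if one does, the
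polygon turns there by at least $\eta-\pi$. This proves the fact.

A vertex can be pushed off its string with a turning arbitrarily close to $|\chi|$. One
cuts the corner if $\sigma\chi<0$ and goes around the string otherwise. Hence every
closed chain satisfies
$$\sum_k|\chi_k|\ge\kappa . \eqno{(15)}$$
So does every chain from $x$ to $x$, if the angle between its last and first directions
is counted as a bend at $x$.

Cover $M'$ by finitely many flat charts with connected overlaps, using discs, narrow
sectors at the strings and narrow sectors at infinity. We claim that every leg can be
cut into a bounded number of arcs, each within one chart. The length that a leg spends
in a compact subset of $M'$ is bounded. Otherwise some leg would have two points, at
least a unit apart along it, with arbitrarily close positions and directions. Closing
it up would give a polygon with turning less than $\kappa$. Applying this to two nested
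compact sets, we see that the number of excursions towards the strings or towards
infinity is bounded too.

During an excursion near a string the polar angle is monotone and changes by less than
$\pi$. Near infinity we use the constancy of $\arg dz-\sum\beta_j\arg(z-z_j)$ along a
leg. It shows that the derivative of $\vartheta=\arg z$ has the sign of
$$\sin\Bigl[{\rm const}-\Bigl(1-\sum\beta_j\Bigr)\vartheta+O(1/|z|)\Bigr].$$
Outside narrow intervals around the zeros of the sine, $\vartheta$ moves monotonically
towards the next stable zero, and it cannot leave the interval around that zero. Each
excursion therefore needs a bounded number of sectors, and the claim follows.

Unfolding a sequence of charts onto the plane turns a leg into the segment between
its ends. So the ends and the sequence determine the leg. It follows that the number
of legs between two points is uniformly bounded, that there are finitely many links,
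and that at most $C^{n+1}$ chains from $x$ to $y$ have $n$ vertices. By eq.~(15), a
sequence of links joined at grazing vertices cannot contain a link twice. Hence $S_g$
is nilpotent.

\bigskip

For the second step, draw a chain in the plane as a polygon $q_0,\dots,q_{n+1}$ that
turns by $\chi_k$ at $q_k$. Let $\varphi_k$ be the direction of its $k$th side, and put
$\omega_k=\varphi_k+i\tau_k$ and ${\bf n}(\omega)=(\cos\omega,\sin\omega)$. Then
$$A_c=\frac1{4\pi}\int\prod_{k=0}^nd\tau_k\,e^{-m(q_{k+1}-q_k)\cdot{\bf n}(\omega_k)}
\prod_{k=1}^nD(\sigma_k\pi+\omega_k-\omega_{k-1}). \eqno{(16)}$$
The integrand is meromorphic. We may displace each ${\rm Re}\,\omega_k$ by up to $\pi/3$
as long as no pole is crossed.

We need a companion of $A_c$ for $x,y$ in a small disc with flat complex coordinate
$\zeta$. Let $\omega$ and $\omega'$ be the complex directions of the first and last legs,
measured in this coordinate. They differ from $\omega_0$ and $\omega_n$ by real
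constants. For every chain except the short leg inside the disc, define $J_c(x,y)$ by
inserting into eq.~(16) the factor
$$W=\frac1{m\,(e^{i\omega}-e^{i\omega'})} . \eqno{(17)}$$
For $x=y$ the pole of $W$ meets the contours only if the bend at $x$ is zero. By eq.~(15)
this is impossible for $n=0$. For $n\ge1$ it means that the last and first legs join
into a link through $x$.

Let $L$ be three plus twice the number of links. Choose $0<\delta<1$ so that
$L\delta<\kappa$, all nonzero bends between links exceed $\delta$ in size, and distinct
poles of each factor are more than $4\delta$ apart. Bends smaller than $\delta$ then come
in runs of at most $L$. For $J_c(x,x)$, with $x$ off the links, we order the bends
cyclically and include the one at $x$. By eq.~(15) a run cannot fill the whole cycle.

Along each run, displace successive contours by steps of $\pm\delta/4L$, directed away
from the nearest pole, and towards the shadow at a grazing vertex. The other bends
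change by at most $\delta/2$. All arguments now stay at least $\delta/4L$ from the poles.
For $m\ge1$ we get
$$|A_c|\le C^{n+1}\int\prod_{k=0}^nd\tau_k\,e^{-\frac12m\ell_k\cosh\tau_k}
\prod_{k=1}^ne^{-\nu|\tau_k-\tau_{k-1}|}, \eqno{(18)}$$
and the same bound for $J_c(x,x)$ with an extra factor $e^{\tau_0}$ in the integrand.

Suppose that some leg has length at least $\ell$, and let $|c|$ be the total length. Half
of each exponent $\frac12m\ell_k\cosh\tau_k$ gives a factor $e^{-m|c|/4}$. In what remains
we integrate over the variable of the long leg last. For $J_c$, if the long leg is not
the first, we also use
$e^{\tau_0-\frac14\ell_0\cosh\tau_0}\le C\ell_0^{\nu/2-1}e^{\nu\tau_0/2}$, and pass the
factor $e^{\nu\tau_0/2}$ along the chain to the long leg at the cost of halving $\nu$.
Since $\ell_0\ge\rho(x)/C$ in $J_c$, this gives
$$|A_c|\le C_\ell C^ne^{-m|c|/4},\qquad
|J_c(x,x)|\le C_\ell C^ne^{-m|c|/4}\bigl(1+\rho(x)^{\nu/2-1}\bigr). \eqno{(19)}$$
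As $|c|\ge(n-1)\ell_{\min}$, the sums over chains converge geometrically for large $m$.
We keep $m$ large until the end of the fourth step.

\bigskip

A single amplitude jumps when $x$ crosses the edge of a shadow. The third step shows
that the jumps cancel. Fix a chain $c$ from $x_*$ to $y_*$, with its displaced contours.
Let $I_c(q)$ be the integral (16) over these fixed contours when all the points $q_k$
are moved slightly and independently. It is real analytic in $q$.

A {\it reduction} of $c$ at $q$ is a polygon obtained by omitting some, possibly none,
of the vertices that were grazing in $c$, subject to one condition: whenever a side
$q_aq_b$ omits $q_k$, the bend of the path $q_aq_kq_b$ satisfies $\sigma_k\chi<0$. Each
reduction $c'$ has an amplitude (16), formed from its own sides and vertices. We claim
$$I_c(q)=\sum_{c'}A_{c'}(q). \eqno{(20)}$$

Call $q$ generic if no three points of one straight stretch of $c$ are collinear. Start
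with a generic $q$ for which $\sigma_k\chi_k>0$ at all the formerly grazing vertices.
Then nothing can be omitted, because among the vertices omitted by a side, the one
farthest from it would have $\sigma_k\chi_k<0$. So eq.~(20) holds by Cauchy's theorem.

Any other generic $q$ can be reached along a path on which only one triple
$q_a,q_k,q_b$ becomes collinear at a time. The terms affected by this come in pairs. One
is a reduction $c'$ in which these three vertices are consecutive. The other is the
polygon $c''$ obtained from $c'$ by omitting $q_k$, which is a reduction only on the side
$\sigma_k\chi<0$. In $A_{c'}$ the pole of the kernel at $q_k$ crosses the contour. Its
residue is $\sigma_k/2\pi$, and at the pole the two adjacent exponentials merge into that
of the side $q_aq_b$. Therefore the analytic continuation of $A_{c'}$ from the side
$\sigma_k\chi>0$ equals $A_{c'}+A_{c''}$ on the other side. The right hand side of
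eq.~(20) thus continues analytically, and the identity holds for all generic $q$.

Let now $q$ be arbitrary, and let $q'$ be generic and very close to $q$. Every reduction
of $c$ at $q'$ is a reduction of exactly one reduction $c'$ at $q$, found by restoring the
omitted vertices that lie on its sides at $q$. Conversely, every reduction of such a $c'$
at $q'$ is a reduction of $c$. The generic case gives $I_c(q')=\sum_{c'}I_{c'}(q')$, and
$q'\to q$ proves eq.~(20). The same proof applies with $W$ inserted, provided its pole
stays away from the contours.

On $M$ we move only the ends $x$ and $y$. A leg that passes close to a grazing vertex, on
the side where the angle is $\sigma\pi$, exists exactly when $\sigma\chi<0$. So the
reductions of $c$ are chains from $x$ to $y$. Conversely, legs with ends in a bounded set
have bounded length by the first step. Any limit of such legs is straight, apart from
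grazing vertices. Only finitely many such limits start at $x_*$ or end at $y_*$ and have
their other end on a string or at $x_*$ or $y_*$. Hence, in a fixed neighbourhood of
$(x_*,y_*)$, every chain is a reduction of exactly one $c$. If $x_*=y_*$ we set aside the
short leg, whose amplitude is $K_0(m|x-y|)/2\pi$.

The sum of all amplitudes is therefore locally equal to $\sum_cI_c$. Each $I_c$ obeys the
estimate (19) and is annihilated by $m^2-\nabla^2$ in $x$ and in $y$. So the sum solves the
equation of $G_m$, with the correct singularity at $x=y$. By eq.~(19) it is bounded as $x$
approaches a string and tends to zero at infinity. The modulus of its difference from
$G_m$ is a bounded subharmonic function of $z$ off the strings and vanishes at infinity.
Hence it is zero, and
$$G_m(x,y)=\sum_cA_c(x,y). \eqno{(21)}$$
The chains with $n\ge2$ form a geometric series in $S$, which gives eq.~(13) for large $m$.

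\bigskip

The fourth step is the integration of $h_m$ over $M$. Put $J(x)=\sum_cJ_c(x,x)$. By
eq.~(20), with $W$ inserted, $J$ is smooth off the links. The integrals with fixed
contours depend on $x$ through $\exp[m\,x\cdot({\bf n}(\omega)-{\bf n}(\omega'))]$, and
$2\partial/\partial\bar\zeta$ multiplies this by $1/W$. Thus $2\,\partial J/\partial\bar\zeta=h_m$.
The form $J\,d\zeta$ is unchanged by a rotation of the chart, so it is defined on $M'$ off
the links, and
$$d(J\,d\zeta)=i\,h_m\,dA . \eqno{(22)}$$
We apply Stokes' theorem to $M$ cut along the links, inside a large circle and outside
circles of radius $r$ around the strings.

By eq.~(19) the large circle contributes nothing in the limit. On the circle around $z_j$,
the chains that stay in a fixed small disc are exactly those of the single cone. The same
application of Stokes' theorem to that cone, which has no links, shows that their
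contribution to $\int h_m\,dA$ tends to $Z_j/m^2$. Every other chain has a leg whose length
is bounded below, and by eq.~(19) these chains contribute $O(r^{\nu/2})$.

It remains to find the jump of $J$ across a link $\gamma$. We may ignore the finitely many
crossing points of links, since $J$ is bounded near them. Let $x_*$ be any other interior
point of $\gamma$, and let $\gamma$ run along the real $\zeta$ axis in the positive direction.
The chains from $x_*$ to $x_*$ with nonzero bend at $x_*$ give a smooth contribution. The
others are closed chains $(\gamma_1,\dots,\gamma_n)$ opened at $x_*$, where $\gamma_1$ is
$\gamma$ or its reverse. We treat $\gamma_1=\gamma$ and count the second case with the
reversed link.

By eq.~(15) such a chain has a vertex that is not grazing, so its first and last straight
stretches are distinct. For $x$ just above the axis, every reduction has
${\rm Re}\,\omega<0<{\rm Re}\,\omega'$. We can therefore displace all contours of the first
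stretch together by $-\delta/4$ without crossing a pole. After this the pole of $W$ is away
from the contours, and eq.~(20) combines the reductions into one integral. For $x$ just below
the axis we do the same with $+\delta/4$. At $x=x_*$ the two integrals differ by the residue
of $W$ at $\omega=\omega'$. There the first and last exponentials merge into that of the
whole link. With $\omega'=i\tau$ the residue is $e^\tau/im$, and we get
$$J_{\rm below}-J_{\rm above}=\frac1{2im}
\Tr\bigl(e^\tau S_{\gamma_1\gamma_2}\cdots S_{\gamma_n\gamma_1}\bigr) \eqno{(23)}$$
for this chain. To identify the integral with the trace, let the remaining displacements
tend to zero. By eq.~(10) the grazing factors converge strongly, and the others, of which
there is at least one, converge in trace norm.

The jump is constant along the link, so it contributes $\ell_{\gamma_1}/2m$ times this trace
to $\int h_m\,dA$. Reversing all the $\tau$'s conjugates the kernels. Taking the real part
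therefore replaces $e^\tau$ by $\cosh\tau$, and we obtain
$$\begin{aligned}
\int_0^\infty e^{-m^2t}Z(t)\,dt&=\int_Mh_m\,dA-\sum_j\frac{Z_j}{m^2}\\
&=\frac1{2m}\sum_{n\ge1}\sum_{\gamma_1,\dots,\gamma_n}
\Tr\bigl(\ell_{\gamma_1}\cosh\tau\;S_{\gamma_1\gamma_2}\cdots S_{\gamma_n\gamma_1}\bigr).
\end{aligned} \eqno{(24)}$$
On the other hand, $\Delta=\det[1-(1-S_g)^{-1}(S-S_g)]$. In the expansion of its logarithm,
a closed chain with $p\ge1$ non-grazing vertices and a cyclic symmetry of order $k$ occurs
$p/k$ times with coefficient $-1/p$. This is the same as $n/k$ times with coefficient $-1/n$, so
$$\log\Delta=-\sum_{n\ge1}\frac1n\sum_{\gamma_1,\dots,\gamma_n}
\Tr\bigl(S_{\gamma_1\gamma_2}\cdots S_{\gamma_n\gamma_1}\bigr). \eqno{(25)}$$
Differentiating and comparing with eq.~(24), we find
$\Delta'=2m\Delta\int_0^\infty e^{-m^2t}Z\,dt$ for large $m$. Both sides are analytic for
$m>0$, so the equation holds there. Since $\Delta\to1$ as $m\to\infty$, we get the first formula
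of eq.~(14), and the second follows from eq.~(5). In particular $\Delta$ never vanishes. Hence
$1-S$ is invertible, and eq.~(13) extends to all $m>0$ by analyticity. This completes the proof.

\bigskip

Our first example is a pair of strings at proper distance $d$, with $\beta_1,\beta_2<1/2$.
This includes every pair of equal masses allowed by eq.~(2). The surface consists of an
infinite flat strip of width $d$, crossed perpendicularly by the segment between the strings,
and two sectors of openings $\theta_j-\pi$ attached to its edges. Off the segment, the distance
from it is convex along geodesics. A leg that leaves the segment therefore never returns, and
the only links are the segment and its reverse. Both vertices have $\psi=0$, and eq.~(10) gives
$$\Delta=\det(1-B_1B_2),\qquad B_j=u\,r_j\,u,\qquad
r_j(s)=\frac{\sinh\pi\beta_js}{\sinh\pi(1-\beta_j)s}, \eqno{(26)}$$
where $u=e^{-md\cosh\tau/2}$ and $s=-i\,d/d\tau$. The expansion of this determinant is a series
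of the kind found in ref.~7.

The function $r_j$ has the sign of $\beta_j$, and $|r_j|\le|\beta_j|/(1-\beta_j)<1$. So each
$B_j$ is self-adjoint and of definite sign. The nonzero eigenvalues $\xi$ of $B_1B_2$ are those
of ${\rm sgn}(\beta_1\beta_2)\,|B_1|^{1/2}|B_2|\,|B_1|^{1/2}$. They lie between $0$ and
$$\lambda=\frac{\beta_1\beta_2}{(1-\beta_1)(1-\beta_2)} .$$
Since $-\xi^{-1}\log(1-\xi)$ is increasing, we have $E=-(R/4\pi)\int m\,dm\,\Tr B_1B_2$, where
$R$ lies between $1$ and $-\lambda^{-1}\log(1-\lambda)$. By scaling, $R$ does not depend on $d$.
The integral over $m$ gives $d^{-2}(\cosh\tau+\cosh\tau')^{-2}$. Integrating over
$(\tau+\tau')/2$ at fixed $v=\tau-\tau'$, we find
$$E=-\frac R{8\pi d^2}\int_{-\infty}^\infty\frac{D_1(iv)D_2(iv)}{\cosh^2(v/2)}\,dv ,\qquad
D_j(iv)=\frac{-\sin\pi\nu_j}{\theta_j(\cosh\nu_jv-\cos\pi\nu_j)}, \eqno{(27)}$$
with $\nu_j=1/(1-\beta_j)$. Here $D_j(iv)$ has the sign of $\beta_j$. Thus {\it two strings with
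masses of the same sign attract, and two with masses of opposite sign repel, throughout the range
$\beta_1,\beta_2<1/2$.} The bounds are close even for heavy strings. For two deficits of $\pi/2$
they give $1\le R\le9\log(9/8)<1.07$. For light strings $D_j(iv)\simeq\beta_j/(4\cosh^2(v/2))$, and
$$E\simeq-\frac{\beta_1\beta_2}{60\pi d^2}=-\frac4{15\pi}\,\frac{\mu_1\mu_2}{d^2}, \eqno{(28)}$$
which is the known perturbative value $^{/4}$.

Our second example is the string and dipole of ref.~3. The conformal factor is
$|1+\alpha(z-1/z)|^{-2\beta}$, with $\alpha\neq0$ real and $0<\beta<1/2$. Up to a constant scale,
this is eq.~(1) with a string $-\beta$ at the origin and two strings $\beta$ at
$z_\pm=(-1\pm\sqrt{1+4\alpha^2})/2\alpha$. The surface is again made of strips and sectors. The
same convexity argument shows that the links are the two segments from the origin to $z_\pm$ and
their reverses. Their lengths are
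$d_\pm=\bigl|\int_0^{z_\pm}|1+\alpha(x-1/x)|^{-\beta}dx\bigr|$. With
$U_\pm=e^{-md_\pm\cosh\tau}$ we obtain
$$\Delta=\det\left[1-\begin{pmatrix}r_0&t_0\\ t_0&r_0\end{pmatrix}
\begin{pmatrix}U_+r\,U_+&0\\ 0&U_-r\,U_-\end{pmatrix}\right], \eqno{(29)}$$
$$r=\frac{\sinh\pi\beta s}{\sinh\pi(1-\beta)s},\qquad
r_0=-\frac{\sinh\pi\beta s}{\sinh\pi(1+\beta)s},\qquad
t_0=\frac{\sinh\pi s}{\sinh\pi(1+\beta)s}. \eqno{(30)}$$
Eq.~(14) now gives the energy, and eqs.~(6) and (13) the energy density, with no expansion in
$\alpha$ or $\beta$.

As a check we expand formally to first order in $\beta$, off the real axis. Only the chains with
one vertex survive, and they give $\langle T_{00}\rangle\simeq\sum_j\beta_j/(40\pi^2|z-z_j|^4)$.
For small $\alpha$ we have $z_+\simeq\alpha$, and this becomes $\alpha\beta x_1/(10\pi^2|z|^6)$.
This has the form of eq.~(21) of ref.~3.

The five string configuration of ref.~3, with $z^2-1/z^2$ in place of $z-1/z$, satisfies eq.~(2)
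for $0<\beta<1/4$ and is covered in the same way. In any configuration, suppose that the matrix
of multipliers (10) has operator norm less than one. The trace norm bound on $S$ then lets us
integrate eq.~(25) term by term, and we get the geometrically convergent series
$$E=-\frac1{4\pi}\sum_{n\ge1}\frac1n\sum_{\gamma_1,\dots,\gamma_n}\int d^n\tau\,
\frac{\prod_kD\bigl(\psi_k+i(\tau_{k+1}-\tau_k)\bigr)}
{\bigl(\sum_k\ell_{\gamma_k}\cosh\tau_k\bigr)^2} \eqno{(31)}$$
over closed chains. Here $\tau_{n+1}=\tau_1$, and $\psi_k$ is the angle at the end of $\gamma_k$.
The triangles in this sum give a non-additive interaction of three strings, of order
$\beta_1\beta_2\beta_3$. For a field of mass $m_\phi$, the only change in the energy formula (14)
is that the integral starts at $m=m_\phi$. We have not treated spinors, non-minimal coupling or
time dependent metrics. If eq.~(2) fails, $M$ can contain closed geodesics, and our proof does
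not apply.

\newpage
\noindent{\bf REFERENCES}
\begin{description}

\item{1.} T.M. Helliwell and D.A. Konkowski, Phys. Rev. {\bf D34} (1986) 1918;
B. Linet, Phys. Rev. {\bf D35} (1987) 536.

\item{2.} P.S. Letelier, Class. Quantum Grav. {\bf 4} (1987) L75.

\item{3.} M. Horta\c csu and N. \"Ozdemir, ``An Extension of Multiple Cosmic String
Solution: A Proposal'', gr-qc/9611015; see also gr-qc/9709001.

\item{4.} D.V. Gal'tsov, Yu.V. Grats and A.B. Lavrent'ev, Phys. Atom. Nucl. {\bf 58}
(1995) 516; D. Kabat and D. Sarkar, Phys. Rev. {\bf D86} (2012) 084021;
Yu.V. Grats, Theor. Math. Phys. {\bf 186} (2016) 205; Yu.V. Grats and P. Spirin,
``Casimir interaction of finite-width strings'', arXiv:2304.13609, eq.~(3.26). For the
electromagnetic field see A.N. Aliev, Phys. Rev. {\bf D55} (1997) 3903.

\item{5.} M. Bordag, Ann. Physik {\bf 47} (1990) 93; J.M. Mu\~noz-Casta\~neda and
M. Bordag, Phys. Rev. {\bf D89} (2014) 065034, arXiv:1402.6592.

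\item{6.} O. Kenneth and I. Klich, Phys. Rev. Lett. {\bf 97} (2006) 160401;
Phys. Rev. {\bf B78} (2008) 014103.

\item{7.} O.A. Castro-Alvaredo, B. Doyon and D. Fioravanti, ``Conical Twist Fields and
Null Polygonal Wilson Loops'', arXiv:1709.05980.

\item{8.} A. Sommerfeld, Math. Ann. {\bf 47} (1896) 317. For the cone see
J.S. Dowker, J. Phys. {\bf A10} (1977) 115.

\item{9.} P. \v S\v tov\'\i\v cek, Phys. Lett. {\bf A142} (1989) 5;
J.H. Hannay and A. Thain, J. Phys. {\bf A36} (2003) 4063.

\item{10.} G. Vattay, A. Wirzba and P.E. Rosenqvist, Phys. Rev. Lett. {\bf 73} (1994) 2304;
E. Bogomolny, N. Pavloff and C. Schmit, Phys. Rev. {\bf E61} (2000) 3689;
L. Hillairet, J. Funct. Anal. {\bf 226} (2005) 48.

\item{11.} T. Kottos and U. Smilansky, Phys. Rev. Lett. {\bf 79} (1997) 4794.

\item{12.} D.G. Aronson, Bull. Amer. Math. Soc. {\bf 73} (1967) 890;
L. Saloff-Coste, J. Diff. Geom. {\bf 36} (1992) 417.

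\end{description}
\end{document}
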